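\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notn}[theorem]{Notation}

\newcommand{\DT}{\mathrm{DT}(P)}

\title{A Short Proof for Planar Geometric Spanners of Degree 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmi and Chaitman showed that the Delaunay triangulation of $n$ points in the plane has a subgraph of maximum degree 7 that is a strong spanner and whose spanning ratio is at most $(1+\sqrt2)^2$ times that of the triangulation. We give a short, self-contained proof of this theorem. It needs no partition into cones and no estimates of circular arcs, and the spanning ratio comes from a single telescoping sum. The subgraph is computed in $O(n\log n)$ time, or, once the triangulation is known, by a distributed algorithm in $O(n)$ time.
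\end{abstract}

\section{Introduction}

Let $H$ be a graph whose vertices are points in the plane and whose edges are weighted by Euclidean length. A spanning subgraph $G$ is a \emph{$t$-spanner} of $H$ if the endpoints of each edge $pq$ of $H$ are joined in $G$ by a path of length at most $t|pq|$. It is a \emph{strong} $t$-spanner if these paths can be chosen to use only edges of length at most $|pq|$. A spanner of a point set $P$ is a spanner of the complete graph on $P$, and the least admissible $t$ is its \emph{spanning ratio}.

The Delaunay triangulation is a planar spanner. Its spanning ratio $\delta$ is below $1.998$~\cite{Xia}, and a recent computer-assisted preprint gives $1.5949$~\cite{MCD}. It is also a strong $4\pi/(3\sqrt3)$-spanner~\cite{BMNSZ}. Its degree, however, is unbounded. Bose, Gudmundsson and Smid~\cite{BGS} pruned it to a spanner of degree 27, and the bound went down to 23~\cite{LW}, 17~\cite{BSX} and 14~\cite{KP}. Carmi and Chaitman~\cite{CC} reached degree 7 with spanning ratio $(1+\sqrt2)^2\delta$; the journal version, with Bose, is~\cite{BCC}. Later, Bose, Hill and Smid~\cite{BHS} obtained a smaller ratio with degree 8. Planar spanners of degree 6 and 4 are known as well~\cite{BGHP,BCC,BKPX,KPT}, but they need not be subgraphs of the Euclidean Delaunay triangulation.

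This paper gives a simpler proof of the degree 7 theorem (Theorem~\ref{thm:main}). More precisely, we construct a strong $(1+\sqrt2)^2$-spanner of the Delaunay triangulation with maximum degree 7. It is therefore a $(1+\sqrt2)^2\delta$-spanner of the points. The word ``strong'' is not defined in~\cite{CC}. When we apply it to arbitrary pairs of points, rather than to Delaunay edges, $\delta$ is to be read as a ratio for which the triangulation is itself a strong spanner.

The plan of the construction is that of~\cite{CC}: scan the edges by length, and then add edges along wedges. We also take from there the rule for which edges of a wedge to add, the idea of Lemma~\ref{lem:wedge}(a), the elementary Observation~\ref{obs:circle} and Claim~\ref{cl:obtuse}, and the extremal triangle that produces the constant. All of these are proved below. Paying for an edge with an empty angle appears earlier in~\cite{KP}, and separating edges by a fixed angle in place of using cones is a known device (see, e.g., \cite{LSW,CS}). The simplification comes from two changes.
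\begin{itemize}
\item Each rejected edge is given to one endpoint, its \emph{owner}. As a result, wedges with different apexes never overlap, and the degree is bounded by adding up angles. The ``shared triangles'' that have to be treated in~\cite{BHS} do not arise.
\item We walk along a wedge while aiming at a target that slides along the rejected edge, so that every turn is at most $\pi/4$. This one fact (Lemma~\ref{lem:target}) replaces the two inductions on angles in~\cite[Lemmas 4.4 and 4.6]{CC} and the four-case analysis in~\cite[Lemma 4.11]{CC}. It also shows that the paths are strong.
\end{itemize}

\begin{notn}
$\DT$ is a Delaunay triangulation of a set $P$ of $n$ points, so no point of $P$ is interior to the circumdisk of one of its triangles. General position is not assumed, except that $P$ is not contained in a line (otherwise the path through $P$ is the required spanner).
\end{notn}
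\begin{notn}
The edges of $\DT$ are totally ordered by $\prec$, first by length and then lexicographically.
\end{notn}
\begin{notn}
The \emph{width} of an edge $pq$ at $p$ is the angle swept by turning clockwise about $p$ from the edge before $pq$, through $pq$, to the edge after it. Angles written $\angle abc$ lie in $[0,\pi]$.
\end{notn}
\begin{notn}
$K=(1+\sqrt2)^2$. Since $\tan\frac\pi8=\sqrt2-1$, we have $1+2K\tan\frac\pi8=K$.
\end{notn}

Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:deg} bounds the degree of its output, and Section~\ref{sec:ratio} bounds the spanning ratio. Section~\ref{sec:dist} contains the distributed version.

\section{The degree 7 algorithm}\label{sec:alg}

The algorithm first builds a set $M$ by scanning the edges of $\DT$ in the order $\prec$. An edge $pr\in M$ \emph{blocks} $pq$ \emph{at} $p$ if $pr\prec pq$ and $\angle rpq\le\pi/4$. An edge enters $M$ exactly when it is blocked at neither endpoint.

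Every edge outside $M$ then gets an \emph{owner}, which is an endpoint at which it is blocked. If it is blocked at both, the owner is the one at which its width is smaller, with ties broken lexicographically.

Suppose that $p$ owns $pq$, and let $pr$ be the first edge, in the order $\prec$, that blocks $pq$ at $p$. List the Delaunay neighbors of $p$ inside the angle $\angle rpq$ in angular order:
\[
r=x_0,\ x_1,\ \dots,\ x_k=q \qquad (k\ge1).
\]
The Delaunay triangles $px_{i-1}x_i$, $1\le i\le k$, form the \emph{wedge} of $pq$, and $p$ is its \emph{apex} (see Figure~\ref{fig:wedge}). We write $D_i$ for the closed circumdisk of $px_{i-1}x_i$. The wedge \emph{supplies} the edges of the path $x_0x_1\cdots x_k$ to the spanner, with two exceptions: the last edge is never supplied, and the first is supplied only if the angle at $r$ is obtuse.

\begin{algorithm}[ht]
\caption{Prune($P$)}\label{alg:main}
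\begin{algorithmic}[1]
\REQUIRE A planar point set $P$
\ENSURE A strong $K$-spanner $G$ of $\DT$ of degree at most 7
\STATE Compute $\DT$; \ $M\leftarrow\emptyset$; \ $E^*\leftarrow\emptyset$
\FOR{each edge $pq$ of $\DT$, in the order $\prec$}
  \IF{$pq$ is blocked neither at $p$ nor at $q$}
    \STATE add $pq$ to $M$
  \ENDIF
\ENDFOR
\FOR{each edge of $\DT$ outside $M$}
  \STATE let $p$ be its owner and $x_0,\dots,x_k$ the other vertices of its wedge
  \STATE add $x_{i-1}x_i$ to $E^*$ for all $1<i<k$
  \IF{$k>1$ and $\angle px_0x_1>\pi/2$}
    \STATE add $x_0x_1$ to $E^*$
  \ENDIF
\ENDFOR
\RETURN $G=(P,M\cup E^*)$
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Remark:} Two edges of $M$ with a common endpoint form an angle greater than $\pi/4$. In particular, at most 7 edges of $M$ meet at a point.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (p) at (0,0);
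\coordinate (r) at (0:3);
\coordinate (a) at (14:3.1);
\coordinate (b) at (28:3.8);
\coordinate (q) at (42:5.2);
\coordinate (y) at (42:3);
\coordinate (z) at (42:4.275);
\draw[gray] (1.108,1.964) circle (2.255);
\draw[gray] (-10:3) arc (-10:75:3);
\node[gray] at (-0.6,2.9) {$D_2$};
\node[gray] at (80:3) {$D_0$};
\draw (p)--(a) (p)--(b) (p)--(q) (b)--(q);
\draw[very thick] (p)--(r)--(a)--(b);
\draw[dashed] (r)--(y) (a)--(y) (b)--(z);
\foreach \v in {p,r,a,b,q} \fill (\v) circle (1.6pt);
\foreach \v in {y,z} \draw[fill=white] (\v) circle (1.6pt);
\node[below left] at (p) {$p$};
\node[right] at (r) {$r=x_0$};
\node[right] at (a) {$x_1$};
\node[right] at (b) {$x_2$};
\node[right] at (q) {$q=x_3=y_3$};
\node[left,xshift=-3pt] at (y) {$y_0=y_1$};
\node[above left] at (z) {$y_2$};
\end{tikzpicture}
\caption{The wedge of $pq$. The thick edges belong to $G$. The disk $D_0$ and the targets $y_i$ are defined in Section~\ref{sec:ratio}.}
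\label{fig:wedge}
\end{figure}

\section{Bounding the degree}\label{sec:deg}

We begin with two facts about a single wedge, in the notation of Section~\ref{sec:alg}. From them we deduce that wedges with different apexes do not overlap, and then we count.

\begin{observation}\label{obs:circle}
Let $0<i<k$, and let $y\ne p$ be a point of the ray from $p$ through $x_j$, for some $j>i$. If $y$ is not interior to $D_i$, then
\[
\angle x_{i-1}x_ip+\angle px_iy\ \ge\ \pi-\angle x_{i-1}py\ \ge\ 3\pi/4 .
\]
The first inequality is an equality when $y$ is on the boundary of $D_i$.
\end{observation}
\begin{proof}
The chord $px_i$ separates $x_{i-1}$ from $y$, so $\angle px_{i-1}x_i+\angle pyx_i\le\pi$, with equality on the circle. Subtract this from the total angle $2\pi$ of the triangles $px_{i-1}x_i$ and $px_iy$.
\end{proof}

\begin{lemma}\label{lem:wedge}
For $1\le i\le k$:
\begin{itemize}
\item[(a)] $pr\prec px_i$, and hence $|pr|\le|px_i|$;
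\item[(b)] $\angle px_{i-1}x_i\ge3\pi/8$;
\item[(c)] $px_i\notin M$, and its owner is $p$.
\end{itemize}
\end{lemma}
\begin{proof}
No $px_i$ with $i\ge1$ is in $M$, because it is within $\pi/4$ of $pr\in M$. We will also use that in a triangle with angle at most $\pi/4$ at $p$, the angle at a vertex nearest to $p$ (among the other two) is at least $3\pi/8$.

(a) Suppose that the first of $px_0,\dots,px_k$ in the order $\prec$ is $px_j$ with $j\ne0$. Then $j<k$, since $pr\prec pq$. Both triangles on $px_j$ have an angle of at least $3\pi/8$ at $x_j$, so $px_j$ is not blocked at $x_j$. Hence some $ps\in M$ blocks it at $p$. As $ps\prec px_j$, the point $s$ is outside the wedge, so the angle $\angle x_jps\le\pi/4$ contains $r$ or $q$. If it contains $r$, two edges of $M$ are within $\pi/4$ of each other. If it contains $q$, then $ps$ blocks $pq$ and $ps\prec pr$, contrary to the choice of $r$.

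(b) The points $r$ and $x_{i-1}$ are on the same side of the chord $px_i$, and $r$ is not interior to $D_i$. Thus $\angle px_{i-1}x_i\ge\angle prx_i$, and the latter is at least $3\pi/8$ by (a).

(c) For $i=k$ this is the definition. For $i<k$, the edge $px_i$ is blocked at $p$ by (a). Its width at $p$ is at most $\pi/4$. Its width at $x_i$ is at least $3\pi/4$, by Observation~\ref{obs:circle} with $y=x_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Wedges with different apexes have no triangle in common.
\end{lemma}
\begin{proof}
Suppose that a triangle lies in a wedge with apex $p$ and in a wedge with apex $p'\neq p$. In the first wedge, write it as $px_{i-1}x_i$. Its angle at $p'$ is at most $\pi/4$, so $p'=x_i$ by Lemma~\ref{lem:wedge}(b), and $p$ owns $pp'$ by Lemma~\ref{lem:wedge}(c). By symmetry $p'$ owns $pp'$ too, which is impossible.
\end{proof}

\begin{lemma}\label{lem:degree}
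Every point has degree at most 7 in $G$.
\end{lemma}
\begin{proof}
Fix a point $v$ of degree $d$. For each edge $vu\in E^*\setminus M$, choose a wedge that supplies it, and let $p$ be the apex. The \emph{pocket} of $vu$ is the angular sector at $v$ filled by the triangles of that wedge that have $v$ as a vertex. It has $vu$ as a side. Since the last edge of a wedge is not supplied, there are two kinds of pockets.
\begin{itemize}
\item If $v=x_0$, the pocket consists of one triangle. Its angle exceeds $\pi/2$, and its other side is $vp\in M$.
\item If $v=x_i$ with $0<i<k$, the pocket consists of the two triangles on $vp\notin M$. Its angle is at least $3\pi/4$ by Observation~\ref{obs:circle}.
\end{itemize}
Thus no edge of $M$ at $v$ runs through the interior of a pocket. Moreover, pockets with overlapping interiors coincide. Indeed, they share a triangle, so they have the same apex $p$ by Lemma~\ref{lem:disjoint}, and whether $vp\in M$ determines their kind.

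Now rotate each edge $vu\in E^*\setminus M$ about $v$ by $\pi/4$ into its pocket, and leave the edges of $M$ in place. A pocket of the first kind receives one edge, and a pocket of the second kind receives at most one from each side. Each rotated edge is therefore at least $\pi/4$ away from both sides of its pocket, and from any other edge in that pocket. So all $d$ gaps between consecutive edges are now at least $\pi/4$.

Some gap is strictly larger. If no edge was rotated, all of them are. Otherwise, the original direction of a rotated edge is now vacant, since it is neither an edge of $M$ nor interior to a pocket, and the gap containing it exceeds $\pi/4$. Hence $d\cdot\pi/4<2\pi$.
\end{proof}

\section{Bounding the spanning ratio}\label{sec:ratio}

We use one fact about triangles.

\begin{claim}\label{cl:obtuse}
If $\angle abc\ge3\pi/4$, then $|ac|$ is at least each of
\[
|ab|,\qquad |ab|/\sqrt2+|bc|,\qquad (|ab|+|bc|)\cos\tfrac\pi8 .
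\]
\end{claim}
\begin{proof}
The vectors $b-a$ and $c-b$ form an angle of at most $\pi/4$. Project their sum onto the first vector, the second vector, and their bisector, respectively.
\end{proof}

Consider the wedge of an edge $pq$ owned by $p$. Let $D_0$ be the closed disk with center $p$ and radius $|pr|$. For $0\le i\le k$, the \emph{target} $y_i$ is the point of $D_0\cup D_i$ on the ray from $p$ through $q$ that is farthest from $p$ (see Figure~\ref{fig:wedge}). Note that $y_k=q$, and that for $i\ge1$ either $y_i=y_0$ or $y_i$ is on the boundary of $D_i$.

\begin{lemma}\label{lem:target}
We have $|py_0|\le|py_1|\le\dots\le|py_k|$, and $\angle x_{i-1}x_iy_i\ge3\pi/4$ for $0<i<k$.
\end{lemma}
\begin{proof}
Clearly $|py_0|\le|py_1|$. Let $0<i<k$. The circles bounding $D_i$ and $D_{i+1}$ both pass through $p$ and $x_i$, so the two caps on the side of the line $px_i$ that contains $x_{i+1}$ and $q$ are nested. Since $x_{i+1}$ is not interior to $D_i$, the cap of $D_{i+1}$ contains that of $D_i$. Hence $|py_i|\le|py_{i+1}|$.

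Put $\omega=\angle x_{i-1}x_ip+\angle px_iy_i$, so that $\angle x_{i-1}x_iy_i=\min\{\omega,2\pi-\omega\}$. As $y_i$ is not interior to $D_i$, Observation~\ref{obs:circle} gives $\omega\ge3\pi/4$. If $y_i$ is on the boundary of $D_i$, it also gives $\omega\le\pi$. Otherwise $y_i=y_0$. Then $|py_i|\le|px_i|$ by Lemma~\ref{lem:wedge}(a), so $\angle px_iy_i\le\pi/2$, while $\angle x_{i-1}x_ip\le5\pi/8$ by Lemma~\ref{lem:wedge}(b). In both cases $\omega\le9\pi/8$, so $2\pi-\omega\ge3\pi/4$.
\end{proof}

\begin{lemma}\label{lem:stretch}
The endpoints of each edge $pq$ of $\DT$ are joined in $G$ by a path of length at most $K|pq|$ whose edges all have length at most $|pq|$.
\end{lemma}
\begin{proof}
We use induction along $\prec$. There is nothing to prove if $pq\in M$, so let $p$ own $pq$ and consider its wedge. Let
\[
\tau_i=|x_iy_i|+|y_iq|
\]
be the distance from $x_i$ to $q$ by way of the target. The targets lie in order on the segment $pq$, so the triangle inequality gives $|x_{i-1}y_i|+|y_iq|\le\tau_{i-1}$ for $1\le i\le k$. By Lemma~\ref{lem:target} and Claim~\ref{cl:obtuse}, and since $y_k=x_k=q$,
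\begin{equation}\label{eq:step}
|x_{i-1}x_i|/\sqrt2\le\tau_{i-1}-\tau_i\quad(0<i<k),
\qquad\qquad
|x_{k-1}x_k|\le\tau_{k-1}-\tau_k .
\end{equation}
In particular $\tau_0\ge\tau_1\ge\dots\ge\tau_k=0$. The isosceles triangle $rpy_0$ has apex angle at most $\pi/4$, so $|ry_0|<|py_0|$, and therefore $\tau_0<|pq|$. Using the first bound of Claim~\ref{cl:obtuse} when $i<k$, we get
\[
|x_{i-1}x_i|\le|x_{i-1}y_i|\le\tau_{i-1}<|pq|\qquad(1\le i\le k).
\]
So the induction hypothesis applies to every edge $x_{i-1}x_i$.

Follow $pr$ and then $x_0x_1\cdots x_k$, replacing each edge that is missing from $G$ by the path given by the induction hypothesis. This walk uses no edge longer than $|pq|$. Let $\ell_i$ be the length of its part from $x_{i-1}$ to $x_i$. We always have $\ell_i\le K|x_{i-1}x_i|$, and $\ell_i=|x_{i-1}x_i|$ if the edge is supplied. Since $K\ge\sqrt2$, it follows from~\eqref{eq:step} that
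\[
\ell_i\le K(\tau_{i-1}-\tau_i)\qquad\text{if $x_{i-1}x_i$ is supplied or $i=k$.}
\]
This covers every edge of the path, except possibly the first.
\begin{itemize}
\item \textbf{Case 1:} $k=1$ or $\angle prx_1>\pi/2$. Every edge is covered. Put $y=y_0$. Then
\[
\textstyle\sum_i\ell_i\le K\tau_0=K(|ry|+|yq|).
\]
\item \textbf{Case 2:} $k>1$ and $\angle prx_1\le\pi/2$. Put $y=y_1$. By Lemma~\ref{lem:target} and Claim~\ref{cl:obtuse},
\[
\textstyle\sum_i\ell_i\le K|rx_1|+K\tau_1=K(|rx_1|+|x_1y|+|yq|)\le K\bigl(|ry|/\cos\frac\pi8+|yq|\bigr).
\]
\end{itemize}
In both cases $3\pi/8\le\angle pry\le\pi/2$. The lower bound holds because $|pr|\le|py|$ and $\angle rpy\le\pi/4$. The upper bound is clear if $y=y_0$. Otherwise we are in Case~2 and $p,r,x_1,y$ lie in this order on the boundary of $D_1$, so $\angle pry\le\angle prx_1\le\pi/2$. The law of sines now gives
\[
|ry|\le\frac{\sin(\pi/4)}{\sin(3\pi/8)}\,|py|=2\sin\tfrac\pi8\,|py| .
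\]
Hence the length of the walk is
\[
|pr|+\textstyle\sum_i\ell_i\ \le\ \bigl(1+2K\tan\tfrac\pi8\bigr)|py|+K|yq|\ =\ K|py|+K|yq|\ =\ K|pq|. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For any set $P$ of $n$ points in the plane, one can compute in $O(n\log n)$ time a planar graph $G\subseteq\DT$ of maximum degree at most 7 that is a strong $(1+\sqrt2)^2$-spanner of $\DT$. Consequently, if $\DT$ is a $\delta$-spanner (respectively, a strong $\delta$-spanner) of $P$, then $G$ is a $t$-spanner (respectively, a strong $t$-spanner) of $P$ with $t=(1+\sqrt2)^2\delta$.
\end{theorem}
\begin{proof}
The properties of $G$ are Lemmas~\ref{lem:degree} and~\ref{lem:stretch}. Replacing every edge of a path in $\DT$ as in Lemma~\ref{lem:stretch} multiplies its length by at most $K$ and does not lengthen its longest edge. This gives the second statement.

Computing $\DT$ and sorting its edges takes $O(n\log n)$ time. At most 7 edges of $M$ meet at a point, so an edge is tested, and its owner and first blocking edge are found, in constant time. The wedges with apex $p$ that start at the same edge $pr$ and turn the same way are nested, and the largest one supplies every edge that the others do. So at most 14 wedges have to be scanned at $p$, which takes $O(\deg p)$ time, where $\deg$ denotes the degree in $\DT$. The total over all $p$ is $O(n)$.
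\end{proof}

\section{A distributed algorithm with linear running time}\label{sec:dist}

As in~\cite{CC}, each point is now a processor that knows its Delaunay edges in clockwise order, but not sorted by length, and that can read a value held by a neighbor in constant time. The lists of candidate edges used in~\cite{CC} are not needed, because the neighbors of a point can sort its edges for it by the standard method of counting ranks.

\begin{theorem}
Given $\DT$, the graph $G$ of Theorem~\ref{thm:main} can be computed by a distributed algorithm in $O(n)$ time.
\end{theorem}
\begin{proof}
First, each point $q$ reads the edges at each of its neighbors $p$ and counts those that precede $pq$. The degrees in $\DT$ sum to less than $6n$, so this takes $O(n)$ time. Each point $p$ collects these ranks and thus has its edges sorted by $\prec$.

Next, an edge is tested for membership in $M$ as soon as it is the first undecided edge at both endpoints. By then all edges that could block it are decided, so the outcome is that of Algorithm~\ref{alg:main}. The first undecided edge of the whole triangulation is always ready, so this phase takes constant time per edge, and $O(n)$ time in all.

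Finally, each point $p$ finds the edges it owns and scans its at most 14 largest wedges in $O(\deg p)$ time. Both endpoints of a supplied edge are neighbors of $p$, and they read the result from $p$.
\end{proof}

\end{document}
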